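\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{re}[thm]{Remark}

\newcommand{\NN}{\mathbb{N}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Inc}{Inc}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\LM}{lm}
\DeclareMathOperator{\LC}{lc}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Noetherianity for symmetric toric ideals by sorting]
{Noetherianity for symmetric toric ideals \\ by sorting and colouring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Draisma, Eggermont, Krone, and Leykin proved that a large class of monomial
maps commuting with the infinite symmetric group have kernels that are
finitely generated, and images that are Noetherian, up to symmetry. We give
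a short proof of their theorem in its full generality, quoting only
Higman's Lemma.

We record a product of generators in tables of indices. Once its columns
are sorted, such a table splits into a bounded number of {\em separated}
tables, in which no index occurs in two columns, and to these Higman's
Lemma applies directly. The resulting well-partial-order yields both halves
of the theorem. Neither matching theory nor a degree bound for the Birkhoff
model is needed.
\end{abstract}

\maketitle

\section{Introduction and main result} \label{sec:Intro}

Toric ideals in algebraic statistics often come in families that carry
actions of larger and larger symmetric groups, and one would like finitely
many binomials to account, up to symmetry, for the entire family. Results
of this kind were obtained for the second hypersimplex \cite{dLST95}, for
certain squarefree monomial maps \cite{AH07}, and for hierarchical models
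with an independent set \cite{HS12}. The finiteness in all of them is
explained by one theorem of Draisma, Eggermont, Krone, and Leykin
\cite[Theorem 1.1]{DEKL15}. The purpose of this paper is to give a simpler
proof of that theorem.

We use the setting of \cite{DEKL15}. Put $\NN:=\{0,1,2,\ldots\}$ and
$[n]:=\{0,\ldots,n-1\}$. The permutations of $\NN$ form the group
$\Sym(\NN)$, and the strictly increasing maps $\NN\to\NN$ form the monoid
$\Inc(\NN)$. Let $Y$ be a $\Sym(\NN)$-set in which every element $y$ is
fixed by the pointwise stabilizer of some $[k_y]$. An element
$\pi\in\Inc(\NN)$ then acts on $y$ as any permutation that coincides with
$\pi$ on $[k_y]$. One such set is $Z:=\{z_{ij}\mid i\in[k],\ j\in\NN\}$,
where $k\in\NN$ is fixed and $\pi z_{ij}=z_{i\pi(j)}$; we call $j$ the
{\em index} of $z_{ij}$.

Fix a commutative Noetherian ring $R$, with $1\neq 0$ to exclude a trivial
case. The actions extend to the polynomial rings $R[Y]$ and $R[Z]$. On any
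given polynomial, $\pi\in\Inc(\NN)$ acts as does every permutation that
coincides with $\pi$ on a long enough initial segment of $\NN$. Hence
$\Sym(\NN)$-equivariant maps between these rings are also
$\Inc(\NN)$-equivariant. A ring with an $\Inc(\NN)$-action is
{\em $\Inc(\NN)$-Noetherian} if each of its $\Inc(\NN)$-stable ideals is
generated by finitely many $\Inc(\NN)$-orbits.

\begin{thm}[Main Theorem of \cite{DEKL15}] \label{thm:main}
Suppose that $Y$ consists of finitely many $\Sym(\NN)$-orbits, and that
$\phi:R[Y]\to R[Z]$ is a $\Sym(\NN)$-equivariant $R$-algebra homomorphism
such that $\phi(y)$ is a monomial for every $y\in Y$. Then
\begin{enumerate}
\item[(a)] the ring $\im\phi\cong R[Y]/\ker\phi$ is
$\Inc(\NN)$-Noetherian; and
\item[(b)] finitely many $\Inc(\NN)$-orbits of binomials generate
$\ker\phi$.
\end{enumerate}
\end{thm}

The proof in \cite{DEKL15} factors $\phi$ through the ring of a
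{\em matching monoid}, and then takes three substantial steps. First, that
monoid is described by linear inequalities, using Hall's theorem and a
further theorem on matchings. Second, divisibility in it is shown to be a
well-partial-order, using a row of slack variables, subsequences along
which degrees double, and an induction on the number of ``bad'' columns.
Third, its relations are controlled by the degree bound of Yamaguchi,
Ogawa, and Takemura \cite{YOT14}. The only alternative known to us concerns
the third step: Krone \cite[Section 4]{Kro16} proves a weaker but
sufficient bound, by an argument that he credits to Draisma and that again
rests on the first step.

Here the first two steps are replaced by an elementary lemma on sorting a
table (Lemma~\ref{lm:sort}) followed by one application of Higman's Lemma.
The third step disappears, because (b) follows from the same
well-partial-order as (a). In exchange, we do not recover the inequalities
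or the degree bound for the matching monoid, which are not part of the
Main Theorem but are used in the algorithm of \cite{DEKL15}. Our proof
borrows the following ideas.

\begin{enumerate}
\item In the monoid of a Segre map, where indices are allowed to coincide,
any quotient of two elements that is a monomial lies in the monoid again.
This is why that case is easy; see \cite{HS12} and
\cite[Chapter 3]{Dra14}. Separated tables are designed to imitate this
property. Counting how often each index occurs in each position is the
bookkeeping used in \cite{DEKL15}.

\item Sorting is a familiar normal form for toric rings; see
\cite{dLST95}, \cite[Chapter 14]{Stu96}, and its use in \cite{AH07}. That
sorting the columns of a matrix keeps its rows sorted is the classical
non-messing-up theorem \cite{GK72}. The edge count and the colouring in
Lemma~\ref{lm:sort} are the standard ones for queue layouts of graphs
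\cite{HR92,DW04}.

\item The passage from a well-partial-order to Noetherianity in
Proposition~\ref{prop:image} is the usual leading term argument
\cite{Coh87,AH07,HS12}.

\item Section~\ref{sec:Relations} is an elementary instance of the
principle that Noetherianity forces finiteness of syzygies
\cite{Sno13,NR19}. Enlarging the monoid in order to follow two divisors at
once resembles the treatment of least common multiples in
\cite[Section 5]{DEKL15}.
\end{enumerate}

Whatever we need from these sources is proved below. In
Section~\ref{sec:Reduction} we express the monomials in $\im\phi$ by
separated tables. In Section~\ref{sec:Noetherianity} we deduce the
well-partial-order and part (a), and in Section~\ref{sec:Relations} we
deduce part (b).

\section{Reduction to separated tables} \label{sec:Reduction}

In this section and the next, $M$ is any monoid of monomials in $Z$ that is
generated by finitely many $\Sym(\NN)$-orbits. We refer to the members of
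these orbits as the {\em generators}. Choose $n\geq 1$ such that no
generator involves more than $n$ distinct indices, and let $G$ be the
finite set of generators whose indices all lie in $[n]$.

For $g\in G$ and $J=(j_l)_{l\in[n]}\in\NN^n$, let $g(J)$ be the monomial
obtained from $g$ by the substitution $z_{il}\mapsto z_{ij_l}$. If the
entries of $J$ are distinct, then $g(J)$ lies in the $\Sym(\NN)$-orbit of
$g$, and hence is a generator. Conversely, every generator equals $g(J)$
for some $g\in G$ and some {\em strictly increasing} $J$: let $J$ list $n$
numbers that include all indices of that generator.

\begin{de}
A {\em table} is a matrix with entries in $\NN$ that has $n$ columns and
finitely many rows, possibly none. It is {\em separated} if no number
occurs in two different columns. For $g\in G$ and a table $T$, we write
$g(T)$ for the product of the $g(J)$ over all rows $J$ of $T$.
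\end{de}

If $g=\prod_{i,l}z_{il}^{e_{il}}$, then
\begin{equation} \label{eq:columns}
g(T)=\prod_{l\in[n]}\ \prod_{j\text{ in column }l\text{ of }T}\
\prod_{i\in[k]} z_{ij}^{e_{il}},
\end{equation}
where entries are taken with their multiplicities. In particular,
permuting the entries within a column of $T$ does not change $g(T)$.

\begin{prop} \label{prop:tables}
There is a finite list $g_0,\ldots,g_{q-1}$ of elements of $G$, with
repetitions allowed, such that
\[ M=\{g_0(T_0)\cdots g_{q-1}(T_{q-1}) \mid
T_0,\ldots,T_{q-1}\text{ separated tables}\}. \]
\end{prop}

The point is that one list serves for all elements of $M$. This comes from
the following lemma.

\begin{lm} \label{lm:sort}
Take a table with strictly increasing rows, and sort each of its columns
into weakly increasing order. Then the rows of the sorted table can be
distributed over $(2n^2)^n$ separated tables.
\end{lm}

\begin{proof}
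The rows are still strictly increasing after sorting. Indeed, if $b$ is the
$t$-th smallest entry of column $l+1$, then at least $t$ of the original
rows have an entry $\leq b$ in column $l+1$. These rows have an entry $<b$
in column $l$, so the $t$-th smallest entry of column $l$ is less than $b$.

Form the simple graph whose vertices are the numbers in the sorted table,
two of them being adjacent if they occur in a common row. Let $S$ be a
non-empty set of vertices, ranked $0,\ldots,|S|-1$ in increasing order.
Fix two columns $l<m$, and read from top to bottom those pairs $(j_l,j_m)$
in these columns that lie in $S\times S$. Both coordinates increase weakly,
so the sum of their ranks goes up whenever the pair changes. Hence there
are at most $2|S|-1$ distinct such pairs. It follows that $S$ spans at most
$\binom{n}{2}(2|S|-1)<n^2|S|$ edges, so that some vertex in $S$ has fewer
than $2n^2$ neighbours in $S$. By induction on $|S|$, colouring that vertex
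last, each $S$ has a proper colouring with $2n^2$ colours. In particular,
so does the whole graph.

Now put two rows in the same group if they show the same sequence of
colours. There are $(2n^2)^n$ groups, some of them empty. Within a group,
each column has a single colour, and different columns have different
colours because the entries of a row are pairwise adjacent. So each group
is a separated table.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tables}]
List each element of $G$ exactly $(2n^2)^n$ times. A row of a separated
table has distinct entries, so the displayed products lie in $M$.
Conversely, an element of $M$ is a product of generators, and hence equals
$\prod_{g\in G}g(T_g)$ for some tables $T_g$ with strictly increasing rows.
By \eqref{eq:columns} we may sort the columns of each $T_g$, and then
Lemma~\ref{lm:sort} splits it as required.
\end{proof}

\section{Noetherianity of the image} \label{sec:Noetherianity}

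For $a,b\in M$ write $a\preceq b$ if $b=c\cdot\pi a$ for some
$\pi\in\Inc(\NN)$ and some $c\in M$. In this section we prove the following
statement and derive part (a) of the Main Theorem from it.

\begin{prop} \label{prop:wpo}
For every sequence $a_0,a_1,\ldots$ in $M$ there is an infinite set
$E\subseteq\NN$ such that $a_r\preceq a_s$ for all $r<s$ in $E$.
\end{prop}

Recall that a {\em well-partial-order} is a partial order in which every
infinite sequence has an infinite weakly increasing subsequence. The
componentwise order on $\NN^d$ is one, as is seen by passing to a
subsequence once for each coordinate.

\begin{lm}[Higman's Lemma \cite{Hig52}]
Let $P$ be well-partially-ordered. For finite words over $P$, put
$(A(0),\ldots,A(m-1))\leq(B(0),\ldots,B(m'-1))$ if some strictly increasing
$\pi:[m]\to[m']$ satisfies $A(j)\leq B(\pi(j))$ for all $j\in[m]$. This
defines a well-partial-order.
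\end{lm}

\begin{proof}[Proof of Proposition~\ref{prop:wpo}]
For each $a\in M$ choose an expression $a=\prod_{p\in[q]}g_p(T_p)$ as in
Proposition~\ref{prop:tables}, and a number $m$ larger than all entries of
the $T_p$. Attach to $a$ the word $(A(0),\ldots,A(m-1))$ over
$\NN^{[q]\times[n]}$ given by
\[ A(j)_{p,l}:=\text{the number of occurrences of $j$ in column $l$ of
$T_p$}. \]
By Higman's Lemma, it is enough to show that $a\preceq b$ whenever the word
of $a$ is less than or equal to the word of $b=\prod_p g_p(T'_p)$.

Let $\pi$ witness this inequality, and extend it to an element of
$\Inc(\NN)$. Write $\pi T_p$ for the result of applying $\pi$ to all
entries of $T_p$. Then each column of $\pi T_p$ is contained, as a
multiset, in the corresponding column of $T'_p$. Delete these entries from
$T'_p$. Every column loses equally many entries, namely the number of rows
of $T_p$, so the shortened columns form a table $U_p$. This table is
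separated because $T'_p$ is. Therefore $c:=\prod_p g_p(U_p)$ lies in $M$.
By \eqref{eq:columns} we have $g_p(T'_p)=g_p(U_p)\cdot\pi(g_p(T_p))$ for
all $p$, so $b=c\cdot\pi a$.
\end{proof}

\begin{ex}
Let $k=1$, write $z_j$ for $z_{0j}$, and let $M$ be generated by the orbit
of $g=z_0^2z_1$. Consider
\[ T=\begin{bmatrix}0&2\end{bmatrix},\qquad
T'=\begin{bmatrix}0&1\\1&2\end{bmatrix}. \]
The columns of $T$ are contained in those of $T'$, but deleting them leaves
the row $(1,1)$, and indeed $g(T')/g(T)=z_1^3$ is not in $M$. This is the
failure that separatedness prevents.
\end{ex}

\begin{re}
The rows of $U_p$ have distinct entries but need not be increasing. This is
where we use that the generators form orbits under $\Sym(\NN)$, and not
only under $\Inc(\NN)$.
\end{re}

\begin{prop} \label{prop:image}
The subring $R[M]$ of $R[Z]$ spanned by $M$ is $\Inc(\NN)$-Noetherian.
\end{prop}

\begin{proof}
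Order the variables $z_{ij}$ first by $j$ and then by $i$, and compare two
monomials by the exponent of the largest variable in which they differ.
This is a well-order, since the monomials below a given one involve only
finitely many variables and are ordered lexicographically. Strict
inequalities are preserved by multiplication and by $\Inc(\NN)$. Write
$\LM(f)$ and $\LC(f)$ for the leading monomial and the leading coefficient
of $f\neq0$.

Suppose that an $\Inc(\NN)$-stable ideal $I$ of $R[M]$ is not generated by
finitely many orbits. For $t=0,1,\ldots$ let $I_t\subsetneq I$ be the ideal
generated by the $\Inc(\NN)$-orbits of $f_0,\ldots,f_{t-1}$, and choose
$f_t\in I\setminus I_t$ with the smallest possible leading monomial. Let
$E$ be as in Proposition~\ref{prop:wpo} for the sequence of the $\LM(f_t)$.
As $R$ is Noetherian, some $s\in E$ satisfies
$\LC(f_s)=\sum_{r\in E,\,r<s}\lambda_r\LC(f_r)$ with $\lambda_r\in R$. For
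these $r$ write $\LM(f_s)=c_r\cdot\pi_r\LM(f_r)$ with $c_r\in M$ and
$\pi_r\in\Inc(\NN)$. Then
\[ f_s-\sum_{r\in E,\,r<s}\lambda_r c_r\cdot\pi_r f_r \]
lies in $I\setminus I_s$ and has a smaller leading monomial than $f_s$, a
contradiction.
\end{proof}

Taking for $M$ the monoid generated by $\phi(Y)$, we have $R[M]=\im\phi$.
This proves part (a) of the Main Theorem.

\section{Relations among the generators} \label{sec:Relations}

In this section we prove part (b), with $M$ still the monoid generated by
$\phi(Y)$. Choose representatives $\eta_p$, $p\in[N]$, of the
$\Sym(\NN)$-orbits on $Y$, and a number $m\geq1$ such that the pointwise
stabilizer of $[m]$ fixes all of them. For a tuple $J=(j_l)_{l\in[m]}$ of
distinct natural numbers set $y_{p,J}:=\sigma\eta_p$, where $\sigma$ is any
permutation with $\sigma(l)=j_l$ for all $l\in[m]$. Every element of $Y$
has this form, possibly in several ways, and $\pi y_{p,J}=y_{p,\pi J}$ for
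$\pi\in\Inc(\NN)$. Since every $J$ is the image of a rearrangement of
$(0,\ldots,m-1)$ under an element of $\Inc(\NN)$, each $\Sym(\NN)$-orbit in
$Y$ is a finite union of $\Inc(\NN)$-orbits.

We first apply Proposition~\ref{prop:wpo} to a larger monoid, so as to
carry two marked variables along.

\begin{lm} \label{lm:marked}
For every sequence $(a_t,y_t,y'_t)_{t\in\NN}$ in $M\times Y\times Y$ there
exist $r<s$, $\pi\in\Inc(\NN)$, and $c\in M$ such that
\[ a_s=c\cdot\pi a_r,\qquad y_s=\pi y_r,\qquad y'_s=\pi y'_r. \]
\end{lm}

\begin{proof}
Adjoin to $Z$ new variables $x_{p,l,j}$ and $x'_{p,l,j}$ with $p\in[N]$,
$l\in[m]$, and index $j\in\NN$; this amounts to increasing $k$. The monoid
$\widehat M$ generated by $M$ and the new variables is again generated by
finitely many $\Sym(\NN)$-orbits. For each $y\in Y$ fix one expression
$y=y_{p,J}$, and put $x(y):=\prod_{l}x_{p,l,j_l}$ and
$x'(y):=\prod_{l}x'_{p,l,j_l}$. Proposition~\ref{prop:wpo} for $\widehat M$
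gives $r<s$, $\pi\in\Inc(\NN)$, and $\hat c\in\widehat M$ with
\[ a_s\,x(y_s)\,x'(y'_s)=\hat c\cdot\pi\bigl(a_r\,x(y_r)\,x'(y'_r)\bigr). \]
The part $c$ of $\hat c$ in the $z$-variables lies in $M$ and satisfies
$a_s=c\cdot\pi a_r$. Furthermore, $\pi x(y_r)$ divides $x(y_s)$. If the
chosen expression for $y_r$ is $y_{p,J}$, this forces the one for $y_s$ to
be $y_{p,\pi J}$. So $y_s=\pi y_r$, and likewise $y'_s=\pi y'_r$.
\end{proof}

\begin{prop} \label{prop:kernel}
Finitely many $\Inc(\NN)$-orbits of binomials generate $\ker\phi$.
\end{prop}

\begin{proof}
The variables $y$ with $\phi(y)=1$ form a union of $\Sym(\NN)$-orbits, so
the corresponding binomials $y-1$ form finitely many $\Inc(\NN)$-orbits.
They generate $\ker\phi$ together with the kernel of the restriction of
$\phi$ to the polynomial ring in the other variables. We may therefore
assume that $\phi(y)\neq1$ for all $y\in Y$.

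By a {\em relation} we mean an expression $u-v$, where $u,v$ are monomials
in $Y$ with $\phi(u)=\phi(v)$. Its {\em weight} is the degree of $\phi(u)$.
The relations span $\ker\phi$ over $R$, because in an element of the kernel
the coefficients of the monomials with any given image add up to zero.

Suppose that the proposition is false. For $t=0,1,\ldots$ choose a relation
$u_t-v_t$ of least weight outside the ideal $I_t$ generated by the
$\Inc(\NN)$-orbits of the $u_r-v_r$ with $r<t$. This choice has the
following consequence:
\begin{itemize}
\item[$(*)$] if a relation $u-v$ has the same weight as $u_t-v_t$, and some
variable $y$ divides both $u$ and $v$, then $u-v\in I_t$.
\end{itemize}
Indeed, $u/y-v/y$ is then a relation of smaller weight.

Since $u_t\neq v_t$, and since $1$ is the only monomial with image $1$,
neither $u_t$ nor $v_t$ equals $1$. Pick a variable $y_t$ dividing $u_t$
and a variable $y'_t$ dividing $v_t$. Apply Lemma~\ref{lm:marked} to the
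triples $(\phi(u_t),y_t,y'_t)$ to obtain $r<s$, $\pi$, and $c$, and write
$c=\phi(w)$ for a monomial $w$ in $Y$. The four monomials $u_s$,
$w\cdot\pi u_r$, $w\cdot\pi v_r$, and $v_s$ then have the same image under
$\phi$, and
\[ u_s-v_s=(u_s-w\cdot\pi u_r)+w\cdot\pi(u_r-v_r)+(w\cdot\pi v_r-v_s). \]
The middle summand lies in $I_s$ because $r<s$. Both monomials in the first
summand are divisible by $y_s=\pi y_r$, and both monomials in the last are
divisible by $y'_s=\pi y'_r$, so these two summands lie in $I_s$ by $(*)$.
Thus $u_s-v_s\in I_s$, contrary to its choice.
\end{proof}

This establishes part (b) and completes the proof of the Main Theorem.

\end{document}
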